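# Exact Confining Phase Superpotentials and the Phases of Exceptional Gauge Theories

Claude

*Autonomous unpublished manuscript*

We study $N=2$ Yang–Mills theory broken to $N=1$ by a superpotential for the Casimirs. For every simply laced gauge group we show that holomorphy and gaugino condensation force the correction $W_\Delta$ to vanish in the vacua with one confined photon, and we obtain the exact superpotential for any number of confined photons. We then determine which vacua are continuously connected for $E_6$, $E_7$, $E_8$ and $F_4$. These theories have respectively 23, 33, 23 and 8 branches on which some, but not all, of the photons are confined.

---

An $N=1$ perturbation of an $N=2$ gauge theory selects the points of the Coulomb branch where dyons are massless [1]. Elitzur, Forge, Giveon, Intriligator and Rabinovici [2] used this to find the monopole locus of $SU(N)$ theories from the superpotential of the vacua with one confined photon. Their method was extended to simply laced groups in [3] and to $G_2$ in [4]. It assumes that the correction $W_\Delta$ of [5] vanishes. That correction, and the instantons which contribute when the unbroken $SU(2)$ has index larger than one, were left as open problems in [2].

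Much more is now known for unitary groups. Exact superpotentials with several confined photons were found in [6], and $N=1$ derivations of the curve in [7]. Cachazo, Seiberg and Witten [8] discovered that vacua with different classical gauge groups can lie on one branch. Further examples for classical groups were worked out in [9], and the components of the unitary factorization problem were classified by Bogatyrev and Gendron [10]. This work relies on hyperelliptic curves. Among the exceptional groups, the vacuum structure appears to have been analyzed only for $G_2$ [11].

In this note we first derive $W_\Delta=0$ for one confined photon and any simply laced group, without using a curve. The resulting locus agrees with the known geometry [12], so only the derivation is new at this step. We then obtain the exact superpotential (5) for any number of confined photons, and classify all the partially confining branches for $E_6$, $E_7$, $E_8$ and $F_4$. The $F_4$ theory exhibits both effects left open in [2], in closed form.

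Let $G$ be simply laced, of rank $r$ and Coxeter number $h$. We label the Casimirs $u_d$ by their degrees, add $W=\sum_d g_du_d$, and set $\epsilon=\Lambda^h$. Let $\Sigma$ be the classical discriminant, the irreducible hypersurface on which a non-Abelian group $H$ is unbroken. Let $D$ be the closure, in the space of $(u,\epsilon)$, of the locus with a massless dyon. We use the following standard physical input.

(a) $D$ is an analytic hypersurface. It is invariant under the scaling $u_d\to\lambda^du_d$, $\epsilon\to\lambda^h\epsilon$, and it meets $\epsilon=0$ in $\Sigma$.

(b) A generic point of $D$ is a vacuum with exactly one confined photon when $g\ne0$ is normal to $D$ at fixed $\epsilon$. Where $k$ sheets cross transversally, a generic combination of their normals confines $k$ photons.

(c) As $\epsilon\to0$ with $u$ bounded and $g\to g_0\neq0$, vacua tend to classical vacua. A factor of $H$ whose adjoint is massive there flows to pure $N=1$ Yang–Mills theory. It has the usual gaugino condensate and confines all its photons.

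The low energy superpotential is $W_L=\sum g_d\langle u_d\rangle$. Define a meromorphic function $R$ on $D$ by
$$\sum_d g_d\,du_d=g_hR\,d\epsilon ,\tag{1}$$
with $g$ the normal in (b). Evaluating (1) on the generator of scaling gives
$$R=\frac1{g_h}\frac{\partial W_L}{\partial\epsilon}=\frac{\sum_d d\,g_du_d}{h\,\epsilon\,g_h}.\tag{2}$$
Thus $R$ is scale invariant, and it can have a pole only at $\epsilon=0$ or where $g_h/|g|\to0$.

Take first $SU(3)$, with $W=mu_2+gu_3$. The corrections $(m^3/g^2)(g\Lambda/m)^{6n}$, which could not be excluded in [2], would make $R$ a nonconstant function on the compact curve obtained by dividing $D\setminus\{0\}$ by scaling. It would then have a pole. There is none at $\epsilon=0$, where gaugino condensation gives $R=\pm2$. A pole elsewhere would require vacua with a massless photon at bounded $u$ and $g/m\to0$. In that limit the theory is pure $N=1$ $SU(3)$, which has no massless photon. So $R$ is constant and $W_\Delta=0$.

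For general $G$ we need three facts about simple singularities [13,14]. Let $f(x;u)$ be the miniversal deformation of the surface singularity of type $G$, with constant term $u_h$.

(S1) Its coefficients are a basis of Casimirs. The singular points of $f=0$ correspond to the simple factors of $H$ and have the same types. Vanishing cycles are roots, and their monodromies are Weyl reflections.

(S2) Near any point, the space of $u$ is the product of the miniversal bases of the critical points of $f$. Near each critical point, $f$ becomes the corresponding deformation after a change of $x$.

(S3) The monodromies around the distinct critical values form a factorization of a fixed Coxeter element, with reflection lengths adding up to $r$. For given critical values and multiplicities, the points $u$ correspond bijectively to the factorizations with those lengths. The map from $u$ to its critical values is finite, and motions of the critical values act by braiding.

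Let $v$ be the highest Casimir of an $SU(2)$ or $SU(3)$ factor of $H$. The tangent cone to the corresponding sheet of $\Sigma$ is $dv=0$. By (S2) it is also $dt=0$, where $t$ is the constant term of the local deformation. Since $u_h$ shifts $f$ by a constant, at the classical point we have
$$\partial v/\partial u_h\neq0.\tag{3}$$

Each component of $D$ is a cone of dimension $r$, so it meets $\epsilon=0$ in all of $\Sigma$. Near a point with $H=SU(2)$, gaugino condensation gives two sheets $v=\pm2\kappa\epsilon+O(\epsilon^2)$, where $\kappa\ne0$ is the threshold factor. By (3), $R$ has finite, nonzero and opposite limits on them.

Suppose that $R$ has poles on the normalization of $D$. They project to a cone of dimension $r-1$, which by the last paragraph does not lie in $\epsilon=0$. This cone meets $\epsilon=0$ in dimension at least $r-2$, while the points with $\operatorname{rank}H\ge3$ have dimension $r-3$. By (2), there is therefore a sequence of vacua with one confined photon, $|g|=1$ and $g_h\to0$, tending to a classical vacuum with $H=SU(2)$, $SU(2)^2$ or $SU(3)$.

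At the limit, the classical equations make $dW$ a combination of the differentials of the Casimirs of $H$. The coefficients of the quadratic Casimirs are the adjoint masses. Only one photon is confined, so (c) allows at most one massive $SU(2)$ and no massive $SU(3)$. In each case $dW$ is a nonzero multiple of a single $dv$. Then (3) gives $g_h\ne0$, a contradiction.

Hence $R$ is holomorphic. Being scale invariant, it is constant on each component, and we normalize $\Lambda$ so that $R=\pm2$. With $e$ the unit vector along $u_h$, integrating (1) gives
$$D=(\Sigma+2\epsilon e)\cup(\Sigma-2\epsilon e),\qquad W_L=W_{cl}(g)\pm2\epsilon g_h .\tag{4}$$
So $W_\Delta=0$ for every simply laced group, and a dyon is massless exactly when $\pm2\epsilon$ is a critical value of $f$.

We turn to several confined photons. For a set $J$ of Dynkin nodes, let $V_J$ be the subspace of the Cartan subalgebra on which those simple roots vanish. Let $\Sigma_J$ be the image of the points of $V_J$ with no further enhancement. For two sets $J_\pm$, each consisting of $k_\pm$ mutually non-adjacent nodes, put
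$$X(J_+,J_-)=(\Sigma_{J_+}+2\epsilon e)\cap(\Sigma_{J_-}-2\epsilon e).$$
Here the singularities of the level $f=\pm2\epsilon$ are exactly $k_\pm$ ordinary double points. By (S2), $k=k_++k_-$ sheets of $D$ cross transversally, and $X$ is smooth of dimension $r-k$. These are all the transverse crossings. Worse singularities give Argyres–Douglas loci, which we do not count.

By (b), a vacuum requires $g=g^++g^-$ with $g^\pm$ normal to the two strata. The exact superpotential is therefore
$$W_L(g)=\mathop{\rm ext}_{g^++g^-=g}\Big[W^+_{cl}(g^+)+W^-_{cl}(g^-)+2\epsilon\,(g^+_h-g^-_h)\Big],\qquad W^\pm_{cl}(g)=\mathop{\rm ext}_{\phi\in V_{J_\pm}}\sum_d g_du_d(\phi).\tag{5}$$
Indeed, varying $\phi_\pm$ makes $g^\pm$ normal to the strata. Varying the splitting sets $u(\phi_+)+2\epsilon e=u(\phi_-)-2\epsilon e$, and the extremal value is $W$ at this point of $X$. Only classical invariants enter (5), and it includes $W_\Delta$ to all orders. If $J_-$ is empty then $g^-=0$, so $W_L=W_{cl}+2\epsilon g_h$ for any $k_+$.

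To identify the classical limits, join the critical values $\pm2\epsilon$ by an arc avoiding the others. Shrink the arc, letting $\epsilon$ vary. By (S3), $u$ tends to a classical point with $\operatorname{rank}H=k$.

In a simple factor of $H$ of rank $n$, the cycles vanishing at the two ends form a basis of the root lattice. Cycles from the same end are orthogonal. Join two cycles by an edge if they are not orthogonal. This graph is connected because the lattice is indecomposable. If $w_\pm$ are the products of the reflections from the two ends, then
$$\operatorname{tr}w_+w_-=-n+\#\{\text{edges}\}.$$
A Coxeter element has trace $-1$, so the graph is a tree. After changes of sign, the cycles are thus simple roots of $H$.

Up to the Weyl group, the limit is then described by a *coloring*: each Dynkin node of $G$ is marked $+$, $-$ or $0$ (empty), with no two equal signs adjacent. The marked nodes form the diagram of $H$, and the two signs give the sets $J_\pm$ in (5). Every coloring occurs by (S3), since $w_+w_-$ times the remaining simple reflections is a Coxeter element.

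Consider a factor of $H$ with Coxeter element $c_i$ of order $h_i$. Two factorizations of $c_i$ with the same coloring differ by its centralizer, which is generated by $c_i$ [15]. Since $w_\pm$ invert $c_i$, the number of such factorizations is
$$m_i=h_i/2\quad(h_i\text{ even}),\qquad m_i=h_i\quad(h_i\text{ odd}).\tag{6}$$
The *winding* $\epsilon\to e^{2\pi i}\epsilon$ conjugates them by $c_i$. The vacua with a given coloring near a classical point thus carry labels $j_i\in\mathbb Z_{m_i}$, and winding shifts all labels by one. The two colorings of a factor are conjugate precisely when $h_i$ is odd, so we recover the $h_i$ vacua of gaugino condensation.

We can now state the classification. A *branch* is a component of some $X$ at fixed $\epsilon$, with $0<k<r$. Two vacua lie on one branch when they can be joined by varying $g$ with $k$ unchanged. Number the nodes of $E_r$ along the chain $1,3,4,\dots,r$, with node 2 attached to node 4. Sets of non-adjacent nodes are conjugate when they have equal size, except that in $E_7$ the set $\{2,5,7\}$ forms its own class $3''$ [15]. We call the other class of triples $3'$, and label $X$ by its two classes.

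*Every nonempty $X$ with $0<k<r$ is a single branch, apart from the exceptions in the following table.*

| $G$ | Classes | Empty loci | Exceptions | Branches |
|---|---|---|---|---|
| $E_6$ | $0,1,2,3$ | none | $(2,2),(3,2),(2,3)$ have four branches each | $14+9=23$ |
| $E_7$ | $0,1,2,3',3'',4$ | both classes in $\{3'',4\}$ | $(3'',3'),(3',3'')$ have three branches each | $29+4=33$ |
| $E_8$ | $0,1,2,3,4$ | none | none | $23$ |

The excluded $E_7$ pairs admit no coloring, since both sets would contain $\{2,5,7\}$. All other pairs arise by erasing signs from a coloring of the whole diagram. In terms of (S3), the table concerns braid orbits of factorizations with two factors that need not be reflections. Ripoll [16] solved the case of one such factor.

For the proof, call an orbit of branches under winding a *family*. We first show that a coloring determines a family, then connect different colorings, and finally count the branches in each family.

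The generic part of $V_J$ is connected, so all vacua with a given coloring can be transported to one classical point. If the $m_i$ are pairwise coprime, winding is transitive on their labels. Inspection of the subdiagrams of $E_8$ shows that this fails only when $H$ has the factors $2A_2$, $2A_3$ or $D_4+A_2$.

In those cases, move close to a point where one of these two factors is enhanced to a simple group $K$. In the $K$ factor of (S2), apply the scaling $\lambda=e^{i\varphi}$, $0\le\varphi\le2\pi$, while winding backwards to hold $\epsilon$ fixed. This path shifts the label inside $K$ by $-h_K$ and leaves the other alone. We use
$$2A_2\,(+A_1)\subset A_3+A_2\,(+A_1),\qquad 2A_2+2A_1\subset A_4+A_2+A_1,$$
$$2A_3\subset A_4+A_3,\qquad D_4+A_2\subset D_5+A_2,$$
with $K$ the first factor on the right. Each type on the left is a single conjugacy class [15]. The values $h_K=4,5,5,8$ are coprime to $m_i=3,3,2,3$. These enhancements exist wherever needed in $E_7$ and $E_8$. Hence *a coloring determines one family, unless $G=E_6$ and $H$ has two $A_2$ factors.*

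Next let $t$ be an empty node, with simple root $\alpha_t$ and reflection $s_t$. Let $\theta$ be $w_-\alpha_t$ or $w_-w_+\alpha_t$. Then $w_+s_\theta w_-$ is conjugate to $w_+w_-s_t$ or $w_-w_+s_t$, a product of distinct simple reflections. By (S3), some point of $X$ has three consecutive critical values with monodromies $w_+,s_\theta,w_-$. Arcs passing on the two sides of the middle value give the limits $(J_+,J_-)$ and $(J_+,s_\theta J_-)$, which therefore occur in one family. We obtain three moves, valid also with the signs exchanged.

*Slide.* A minus can move from node $i$ to an adjacent empty node $t$ that has no other minus neighbor. Here $\theta=w_-\alpha_t=\alpha_i+\alpha_t$.

*Jump.* For $r=7,8$, the last four nodes can change between $(-,+,0,+)$ and $(0,+,-,+)$. Here $\theta=w_-w_+\alpha_{r-1}=\alpha_{r-3}+\dots+\alpha_r$. Its reflection sends $\alpha_{r-3}$ to $-(\alpha_{r-2}+\alpha_{r-1}+\alpha_r)$ and fixes the other minus roots. Conjugating by $s_{r-2}s_r$ turns this root into $-\alpha_{r-1}$ and preserves the other marked roots up to sign.

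*Conjugation.* The Weyl group reverses the signs on a component $A_{2n}$. It also permutes the components within a chain whose outside neighbors are empty.

On such a chain of even length, any two colorings with the same numbers $a\ge b$ of pluses and minuses are equivalent. To see this, merge two components whenever one has even length or their ends have opposite signs. This leaves either one even component, or $a-b$ odd components with plus ends. The latter need only $2a-1$ nodes, so there is a spare node. Using it, detach pairs $A_2$ and merge them into the first component, until the type is $A_{2b+1}+(a-b-1)A_1$.

We also need to clear node 4, where the three legs of the diagram meet. If it carries a plus, and a leg of length $2n\le4$ has fewer than $n$ pluses, we can push the plus into that leg by sliding all signs outward. The only obstructed pattern, read outward, is $(-,0,-,+)$. There we first reverse the $A_2$.

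For $E_6$ and $E_8$, the legs are node 2 and two even chains. A plus on node 4 can be removed unless node 2 is a minus and $J_+$ is $\{1,4,6\}$ or $\{1,4,6,8\}$ respectively. Suppose this happens. If nodes 3 and 5 are both occupied, then $k<r$ forces $G=E_8$ with node 7 empty, and a jump empties node 5. The component through node 4 is now an even chain, and we reverse it. The resulting minus on node 4 can be removed, because $k_-<r/2$.

With node 4 empty, a leg of length $2n$ holds up to $n$ signs of each kind, and it can be arranged with either kind on its odd sites. A plus can thus be brought to node 4 from node 2, or from either even leg if node 2 has no plus. It can then be pushed into any even leg with room. The even legs have $r/2-1$ places for each sign. So a sign occurring fewer than $r/2$ times can be distributed between them at will, while a sign occurring $r/2$ times has only one distribution. All colorings with given $(k_+,k_-)$ are therefore equivalent.

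For $E_7$, suppose first that neither set contains $\{2,5,7\}$. If node 2 is occupied, say by a minus, then the leg $\{5,6,7\}$ has at most one minus. A plus on node 4 can be pushed into this leg, after a reversal if the pattern is $(0,+,-)$. Slides and reversals then clear nodes 3 and 5 of minuses, and the sign on node 2 slides to node 4. All signs now lie on the even chain $1,3,4,5,6,7$, where only their numbers matter.

Suppose instead that $J_+\supset\{2,5,7\}$. For $k_-=3$ the only coloring has $J_-=\{1,4,6\}$. For $k_-\le2$, a minus on node 4 jumps to node 6 if that is empty, and otherwise is pushed into the leg $\{3,1\}$. The only remaining choice is, for $k_-=1$, between node 6 and that leg. A jump and a push connect the two.

Each $X$ is thus one family, except possibly for the pairs $(2,2)$, $(3,2)$ and $(2,3)$ of $E_6$. For those, the moves show that every family contains a vacuum with two $A_2$ factors.

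The number of branches in a family divides $h$, because winding $h$ times is a closed scaling orbit. By (6), it also divides $M=\operatorname{lcm}(m_i)$ for every coloring in the family. The following choices, with $k_+\geq k_-$, therefore each give a single branch.

| Group and classes | $H$ | $M$ |
|---|---|---|
| $E_6$ with $k\le3$; $E_7,E_8$ with $k\le4$ | $kA_1$ | 1 |
| $E_6\,(3,1)$; $E_7,E_8\,(4,1)$ | $A_2+(k-2)A_1$ and $A_3+(k-3)A_1$ | 3 and 2 |
| $E_6\,(2,2),(3,2)$; $E_7\,(3',2)$ | $A_4+(k-4)A_1$ | 5 |
| $E_7\,(3'',2)$ | $A_5$ and $A_3+2A_1$ | 3 and 2 |
| $E_7\,(4,2)$ | $D_6$ | 5 |
| $E_8\,(3,2),(4,2)$ | $A_4+(k-4)A_1$ and $2A_2+(k-4)A_1$ | 5 and 3 |
| $E_7\,(3',3')$; $E_8\,(3,3),(4,3)$ | $A_6+(k-6)A_1$ | 7 |

It remains to treat the exceptions. For $E_6$, omitting the square of the third variable, consider
$$f=(x^2+ay+b)^2+Y^3-3\eta^2Y,\qquad Y=y-a^2/3,\qquad\eta^6=\epsilon^2.\tag{7}$$
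At $\eta=0$ this is the closure of the classical $2A_2$ stratum. The scaling $\lambda=-1$ acts as $x\to-x$ and exchanges its two cusps. The nine vacua $(j_1,j_2)$ form three winding orbits, labeled by $j_1-j_2$, and this scaling exchanges two of them. Scaling preserves families, so there are at most two.

For $\eta\ne0$ and generic $a,b$, (7) has two double points on each level $\pm2\epsilon$. Since $\eta^2$ is determined by the coefficients of $f$, its three values give three branches of $X(2,2)$, permuted by winding. Tuning a further critical value to $\pm2\epsilon$, near a classical $2A_2+A_1$ point, does the same for $X(3,2)$ and $X(2,3)$. Together with the single branch in the table, this makes four in each case.

For $E_7$ we use
$$f=y^3+x^3y+u_2xy^2+u_6y^2+u_8xy+u_{10}x^2+u_{12}y+u_{14}x+u_{18}.$$
On the subspace $L$ defined by $u_{10}=u_{14}=0$ and $u_{18}=2\epsilon$,
$$f=yC+2\epsilon,\qquad C=y^2+(u_2x+u_6)y+x^3+u_8x+u_{12}.\tag{8}$$
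This subspace has dimension four, and generically $f=2\epsilon$ has three double points, at $y=C=0$. It does not meet its translate by $-4\epsilon e$, whereas $X(3',3')$ is nonempty. So $L$ is the closure of $\Sigma_{3''}+2\epsilon e$.

The only coloring of class $(3'',3')$ has $H=A_5+A_1$ and $M=3$, so there are at most three branches. They are
$$u_2=3a,\quad u_6=-a^3-3\gamma,\quad u_8=-3a\gamma,\quad u_{12}=3\gamma^2,\qquad\gamma^3=-4\epsilon.\tag{9}$$
Indeed, the level $f=-2\epsilon$ is $C-\gamma^3/y=0$. It is parametrized by $y=s^3$, $x=as+\gamma/s-s^2$, and its discriminant as a cubic in $x$ is
$$-27\,\big[a^3y^2-(\gamma-y)^3\big]^2/y^2 .$$
For generic $a$ this has three double zeros, which give three double points. The three values of $\gamma$ are distinguished by $u_6+u_2^3/27=-3\gamma$. This completes the classification for $E_6$, $E_7$ and $E_8$.

The results extend to $F_4$, for which we take the known geometry [12,17] as input. Up to a square it is
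$$\xi^4+p(x)\xi^2+(z+q/z)\,\xi+\rho(x)=0,\qquad(z,\xi)\sim(-z,-\xi),\tag{10}$$
with $p$ linear, $\rho$ cubic and $q=\Lambda^{18}$. There are two kinds of singular points. Those with $\xi=0$ are the multiple roots of $\rho$. Those with $\xi\ne0$ are the singular points of the quartic curve at $z=\sqrt q$.

The resolvent cubic of this quartic is $yC-4q$, where $C=(y+p)^2-4\rho$. An affine change of $x$ puts $C$ in the form (8), and we use its coefficients as the $F_4$ Casimirs. For $q\neq0$, at each $x$ the quartic has at most one multiple root, and the resolvent then has one of the same multiplicity. The two polynomials also have the same discriminant. Its order of vanishing in $x$ is the Milnor number plus this multiplicity minus one, so the double points of the two curves correspond. The double roots of $\rho$ correspond to the double points of $C=0$.

The confining loci of $F_4$ are therefore those of $E_7$ inside $L$, with $\epsilon=-q$. The only difference is that $F_4$ allows $y=0$ to meet $C=0$ non-transversally. By (S2), such points can be deformed away without affecting the other level, so they add no components. This relation is the counterpart of the folding of Toda systems [18].

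It follows that *$F_4$ has eight branches*: one each of classes $(3'',1)$, $(3'',2)$, $(4,0)$, $(4,1)$, $(4,2)$, and three of class $(3'',3')$. Their superpotentials are given by (5) for $E_7$, with $g_{10}=g_{14}=g_{18}=0$. As a check, (6) gives nine fully confining vacua of class $(4,3')$, which is the Witten index of pure $F_4$.

The branch $(4,0)$ is the discriminant of $\rho$. Its partner sheet lies at a distance of order $q$, rather than $q^{1/2}$, so its $SU(2)$ has index two. The branch does not depend on $q$, and hence $W_L=W_{cl}$ exactly. Instantons in the broken group cancel the gaugino condensate, as they do in [19].

On the three branches (9), extremizing over $a$ gives
$$W_L=\pm\frac{2\,(g_2-\gamma g_8)^{3/2}}{g_6^{1/2}}-3\gamma g_6+3\gamma^2g_{12},\qquad\gamma^3=4\Lambda^{18}.\tag{11}$$
At $\gamma=0$ we have $p^2-4\rho=x^3$, and $\rho$ has a double root at $x=a^2$. The classical group is thus $SU(3)\times SU(2)\times U(1)$, where the $SU(2)$ has index two. The gaugino condensates are of order $\gamma$ and $\gamma^3$, and instantons start at $\gamma^3$. The term of order $\gamma^2$ is neither, so
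$$W_\Delta=\Big(3g_{12}\pm\frac{3g_8^2}{4\sqrt{g_2g_6}}\Big)\gamma^2+O(\gamma^3).$$
These three branches are distinct even though $F_4$ has trivial center, so no confinement index of the kind used in [8] separates them.

We have treated only theories without hypermultiplets. With matter, the limit in the argument for (4) can also have light quarks, and $R$ need not be constant. Formula (5) and the slide move hold for every simply laced group, but for $SU(N)$ and $SO(2N)$ the labels (6) produce further branches, which we have not classified here.
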